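\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ki}{\mathfrak{i}}
\newcommand{\kj}{\mathfrak{j}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}

\title{Minimal canonical dimensions of orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_d$ be the $d$-th orthogonal Grassmannian of an anisotropic quadratic form of dimension $N$. Karpenko conjectured that the canonical dimension of $X_d$ is smallest for excellent forms. We settle the conjecture for every pair $(N,d)$: it holds if and only if the excellent value is at most $2(N-2d)+1$. In the remaining cases, which include $(14,6)$, we find the true minimum to within a factor of $2$. We also prove that the conjecture holds without exception when the Grassmannians are numbered by the steps of the generic splitting tower, because no form splits faster than an excellent one. Both results rest on a description of the complete motivic decomposition of an arbitrary quadric in terms of the $J$-invariants of its Grassmannians.
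\end{abstract}
\maketitle

\section{Preliminaries}

We first fix terminology for canonical dimension, generic splitting and excellent forms. Fields have characteristic different from $2$, and quadratic forms are nondegenerate. Our general reference is \cite{EKM}. We write $v_2$ for the $2$-adic valuation.

\begin{dfn}
Let $X$ be a smooth complete variety over $F$. Its \emph{canonical dimension} $\cdim(X)$ is the least dimension of a closed subvariety $Z\subset X$ such that $Z_{F(X)}$ has a rational point. Its \emph{canonical $2$-dimension} $\cdim_2(X)$ is defined in the same way, with a closed point of odd degree in place of a rational point.
\end{dfn}

We have $\cdim_2(X)\leq\cdim(X)\leq\dim(X)$, and both invariants depend only on the class of fields over which $X$ has a point \cite{KM06}.

Let $\phi$ be a form of dimension $N$ over $F$, with Witt index $\ki_0(\phi)$. For $1\leq d\leq N/2$, let $X_d=X_d(\phi)$ be the variety of its $d$-dimensional totally isotropic subspaces, and put $Q:=X_1$. If $N=2d$ and the discriminant is trivial, then $X_d$ has two isomorphic components, and canonical dimensions refer to either one.

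Suppose that $\phi$ is anisotropic. Its generic splitting tower is given by $F_0=F$, $\phi_0=\phi$, $F_k=F_{k-1}(\phi_{k-1})$ and $\phi_k=(\phi_{F_k})_{an}$. It ends at the \emph{height} $\kh$, where $\dim\phi_\kh\leq1$. We put
$$\kj_k:=\ki_0(\phi_{F_k}),\quad \ki_k:=\kj_k-\kj_{k-1},\quad D_k:=\dim\phi_k,\quad a_k:=\tfrac12(D_{k-1}+D_k).$$
The \emph{$k$-th shell} is the set of integers $p$ with $\kj_{k-1}\leq p<\kj_k$. The $\kj_k$ are all the Witt indices that $\phi$ takes over extensions of $F$. Thus for $\kj_{k-1}<d\leq\kj_k$ the varieties $X_d$ and $X_{\kj_k}$ have points over the same fields. Over their function fields, $\phi$ has Witt index $\kj_k$.

\begin{dfn}
Put $N_0:=N$. As long as $N_{k-1}\geq2$, let $c_k$ be the power of $2$ with $c_k<N_{k-1}\leq 2c_k$, and put $N_k:=2c_k-N_{k-1}$. For $1\leq d\leq N/2$, put $c(N,d):=c_t$, where $t$ is determined by $N_t\leq N-2d<N_{t-1}$.
\end{dfn}

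An anisotropic \emph{excellent} form of dimension $N$ has $D_k=N_k$ for all $k$ \cite[\S28]{EKM}. Its Grassmannian $X_d$ acquires a point exactly when a certain anisotropic Pfister form of dimension $2c(N,d)$ splits. Hence for such a form
$$\cdim(X_d)=\cdim_2(X_d)=c(N,d)-1.$$

\section{Introduction}

The canonical dimension of an anisotropic quadric is $N-\ki_1-1$, by a theorem of Karpenko and Merkurjev \cite{KM03}. The canonical $2$-dimension of the maximal Grassmannian is given by Vishik's $J$-invariant \cite{V05}, \cite[\S90]{EKM}. Mathews \cite{M} raised the problem of treating the other $X_d$. He gave a sufficient condition for $\cdim_2(X_2)=\dim(X_2)$, and Karpenko \cite{K11} extended it to all $d$. In particular, the largest value of $\cdim(X_d)$ for given $N$ is $\dim(X_d)$.

The smallest value on anisotropic forms is the subject of \cite{K15}. Leaving aside the maximal Grassmannian of an even-dimensional form, Karpenko conjectured there that it is the excellent value $c(N,d)-1$. He proved this in a range of cases, with separate arguments for small $d$. Our main result decides every case.

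\begin{theorem}\label{main}
Let $1\leq d\leq N/2$. Put $M:=N-2d$ and $c:=c(N,d)$, and let $2^s$ be the least power of $2$ with $2^s\geq M+2$.
\begin{enumerate}
\item If $c\leq 2M+2$, then $\cdim_2(X_d)\geq c-1$ for every anisotropic form of dimension $N$.
\item If $c>2M+2$, then $\cdim_2(X_d)\geq 2^s-1$ for every anisotropic form of dimension $N$. Moreover, every field has an extension carrying an anisotropic form of dimension $N$ with
$$\cdim(X_d)\leq 2^s-1+M<c-1.$$
\end{enumerate}
\end{theorem}

In case (2) we have $d\geq c-M\geq2^{s+1}-M$. So for $2d<N$ the conjecture is true whenever $d\leq5$ or $d\leq N/3$, and its only failure with $d=6$ is at $N=14$. The discrepancy is unbounded: for $N=2^r\geq16$ and $d=N/2-1$, the excellent value is $N/2-1$, while the minimum is at most $5$. We do not determine the exact minimum in case (2).

Excellent forms are nevertheless extremal, provided that we compare Grassmannians at the same step of the splitting tower.

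\begin{theorem}\label{fast}
Let $\phi$ be anisotropic of dimension $N$. For every $k\geq1$ for which $N_k$ is defined, we have $\kh\geq k$ and
$$\dim\phi_k\geq N_k,\qquad \cdim_2(X_{\kj_k})\geq c_k-1.$$
\end{theorem}

Both bounds are attained by excellent forms. The inequality $\kh\geq k$ is the minimal height theorem of Hurrelbrink, Karpenko and Rehmann \cite{HKR}. Theorem \ref{fast} extends it from the last step of the tower to every step.

The proofs use a $J$-invariant for each Grassmannian $X_{\kj_k}$. It is a set $J_k$ of integers with
$$a_k-1\in J_k\subset[D_k,\,N-\kj_k-1],\qquad \cdim_2(X_{\kj_k})=\sum_{j\in J_k}j.$$
Intermediate $J$-invariants were recently introduced by Lavrenov, Sechin and Zhykhovich \cite{LSZ}, who relate them to upper motives and use them to characterize virtual Pfister neighbours. We claim no priority for the invariant or for this formula. Section \ref{num} gives a self-contained construction, modelled on Vishik's treatment of the maximal case, because we need the action of the Steenrod operations and the behaviour along the tower.

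The central step is to show that the sets $J_k$ determine the motive of the quadric. Over an algebraic closure, the Chow motive of $Q$ with coefficients in $\F_2$ is a sum of Tate motives. They correspond to the classes $l_p$ of $p$-dimensional linear subspaces and the powers $h^q$ of the hyperplane class, where $0\leq p,q<[N/2]$.

\begin{theorem}\label{motive}
Let $\phi$ be anisotropic. Join $l_p$ to $h^q$ whenever
$$p,q<\kj_k\quad\text{and}\quad N-2-p-q\in J_k\quad\text{for some }k.$$
The connected components of the resulting graph are the sets of Tate motives occurring in the indecomposable summands of the motive of $Q$.
\end{theorem}

The edges coming from $a_k-1\in J_k$ are the connections within a shell found by Vishik \cite{V04}. Theorem \ref{motive} supplies all the others. It also yields the restriction on higher Witt indices needed for Theorem \ref{fast}.

\begin{proposition}\label{window}
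Suppose that $\ki_1=2^v$ and that $D_1$ is a nonzero multiple of $2^{v+3}$. Then some $D_k$ with $k\geq2$ is nonzero and has $v_2(D_k)\in\{v+1,v+2\}$.
\end{proposition}

Karpenko's relation between higher Witt indices \cite{K06} gives a $D_k$ with $v_2(D_k)\leq v+2$. The additional lower bound on the valuation is what our argument requires.

\section{Cycles modulo numerical equivalence}\label{num}

In this section $\phi$ may be isotropic. Fix $d\geq1$ and an extension $E/F$ with $\ki_0(\phi_E)=d$. Put
$$X:=X_d,\qquad m:=N-2d,\qquad n:=N-d-1.$$
The interval $[m,n]$ contains $d$ integers, and their sum is $\dim X$.

Write $\Ch$ for Chow groups modulo $2$. For a smooth projective $Y$ over $F$, let $A(Y)$ be the quotient of $\Ch(Y_E)$ by the kernel of the pairing $(x,y)\mapsto\deg(xy)\in\F_2$. Let $R(Y)\subset A(Y)$ be the image of $\Ch(Y)$. We call its elements \emph{rational}.

Products, pull-backs and push-forwards descend to $A$ by the projection formula. The total Steenrod operation $S=\sum S^i$ \cite[Ch.~XI]{EKM} descends too, since it is a ring automorphism and $\deg(S(x)\,c(-T_Y))=\deg x$. All these operations preserve rationality.

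\begin{proposition}\label{ring}
There are classes $z_j\in A^j(X)$, for $j\in[m,n]$, with the following properties.
\begin{enumerate}
\item The monomials $z_T:=\prod_{j\in T}z_j$, for $T\subset[m,n]$, form a basis of $A(X)$. We have $\deg z_T=1$ if and only if $T=[m,n]$.
\item $S^i(z_j)=\binom ji z_{j+i}$, where $z_j:=0$ for $j>n$. In particular $z_j^2=z_{2j}$.
\item $R(X)$ is spanned by those $z_T$ all of whose factors are rational.
\end{enumerate}
\end{proposition}

We begin with the construction. Write $\phi_E=\Hy\perp\phi'$. By \cite{K00}, the motive of $X_E$ is the sum of two shifts of the motive of $X_{d-1}(\phi')$ and one shift of the motive of $X_d(\phi')$. The latter variety has no closed point of odd degree, by Springer's theorem. By induction, the motive of $X_E$ is the sum of $2^d$ Tate motives and of shifted motives of varieties without closed points of odd degree. The same holds for $Q_E$, with $2d$ Tate motives.

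Cycles coming from the non-Tate summands are numerically trivial, even after multiplying the variety by any $Y$. Therefore $\dim A(X)=2^d$, and
$$A(X\times Y)=A(X)\otimes A(Y),\qquad A(Q\times Y)=A(Q)\otimes A(Y).$$
The space $A(Q)$ has basis $h^q,l_p$ with $0\leq p,q<d$. In it $h^d=0$ and $hl_p=l_{p-1}$, and
$$\deg(h^ql_p)=\delta_{pq},\qquad\deg(h^qh^{q'})=0.$$
Also $\deg(l_pl_{p'})=0$, except possibly when $m=0$ and $p=p'=d-1$.

Let $\cT$ be the tautological bundle on $X$, and let $\gamma\in R^n(X\times Q)$ be the class of $\mathbb{P}(\cT)$. The coefficient of $l_p$ in $\gamma$ is $\pr_{X*}(\gamma h^p)$. This is $0$ for $p<d-1$ and $1$ for $p=d-1$. We define the $z_j$ by
\begin{equation}\label{gamma}
\gamma=1\otimes l_{d-1}+\sum_{j=m}^n z_j\otimes h^{n-j}.
\end{equation}
For $j>0$ we have $z_j=\pr_{X*}(\gamma\, l_{n-j})$. The class $z_0$ occurs only when $m=0$, and it is then the class of one of the two components of $X_E$.

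\begin{proof}[Proof of Proposition \ref{ring}]
(1) If $d=1$, then $\gamma$ is the diagonal and $z_n$ is the class of a point, so the claim holds.

Let $d\geq2$, and let $e$ be an isotropic vector in the plane $\Hy$. Embed $X':=X_{d-1}(\phi')$ in $X_E$ by $\iota:L'\mapsto L'\oplus Ee$. Then $z_n=[X']$. The pull-back of $\gamma$ to $X'\times Q_E$ is obtained from the corresponding class $\gamma'$ by taking cones with vertex $e$. This operation sends $l_p$ to $l_{p+1}$ and $h^q$ to $h^{q+1}$. Comparing with \eqref{gamma}, we get
\begin{equation}\label{iota}
\iota^*z_n=0,\qquad\iota^*z_T=z'_T,\qquad\iota_*z'_T=z_Tz_n\qquad(n\notin T).
\end{equation}
By induction $\iota^*$ is surjective, so its adjoint $\iota_*$ is injective. Hence the $2^d$ monomials are independent. The assertion on degrees follows by induction if $n\in T$, and for dimension reasons if $n\notin T$.

(2) The Segre classes of $\cT$ of positive degree are the classes $\pr_{X*}(\gamma h^p)$ with $p\geq d$. They vanish in $A(X)$, and therefore so do the Chern classes of positive degree.

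Let $V$ be the space of $\phi$. The normal bundle of $\mathbb{P}(\cT)$ in $X\times Q$ has class $[(V/\cT)\otimes\mathcal{O}(1)]-[\mathcal{O}(2)]$. Hence $S(\gamma)=\gamma(1+h)^{n+1}$. Likewise $S(l_{d-1})=l_{d-1}(1+h)^{n+1}$. So \eqref{gamma} gives
$$\sum_j S(z_j)\,(h+h^2)^{n-j}\equiv\sum_j z_j\,h^{n-j}(1+h)^{n+1}\pmod{h^d}.$$
Modulo $2$, the residue of $(h+h^2)^r\,dh$ at $h=0$ is $1$ for $r=-1$ and $0$ for all other $r$. Multiplying by $(h+h^2)^{j-n-1}$ and taking residues gives $S(z_j)=\sum_i\binom ji z_{j+i}$.

(3) On $X\times X\times Q$, multiply the two pull-backs of $\gamma$ by $h^{j-m}$, and push forward to $X\times X$. By \eqref{gamma}, the result is
$$y_j:=z_j\otimes1+1\otimes z_j,$$
possibly plus the constant $1$ when $j=0$. So $y_j$ is rational.

By (2), the rule $z_j\mapsto y_j$ defines a ring homomorphism $\Delta:A(X)\to A(X\times X)$. By (1), we have $\pr_{2*}\Delta(x)=\deg x$. Every $\xi\in A(X\times X)$ can be written as $\sum_T(1\otimes r_T)\,y_T$, where $y_T:=\Delta(z_T)$, and then
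\begin{equation}\label{coef}
\pr_{2*}(\xi\,y_{T'})=\sum_T\deg(z_Tz_{T'})\,r_T.
\end{equation}
The matrix $(\deg(z_Tz_{T'}))$ is invertible. So if $\xi$ is rational, all the $r_T$ are rational.

Now view $f\in R(X)$ as a multilinear polynomial in the $z_j$. Then
$$f\otimes1=\sum_T(1\otimes\partial_Tf)\,y_T,$$
where $\partial_T$ is the iterated partial derivative. Hence $R(X)$ is stable under all partial derivatives. Take $f$ homogeneous, let $z_T$ be a monomial of $f$ with $|T|$ maximal, and let $j\in T$. Then $\partial_{T\setminus\{j\}}f$ equals $z_j$ up to a constant, so $z_j$ is rational. Thus all factors of $z_T$ are rational. Subtract $z_T$ from $f$ and repeat.
\end{proof}

\begin{dfn}
We put $J(\phi,d):=\{j\in[m,n]: z_j\text{ is not rational}\}$.
\end{dfn}

This set does not depend on $E$. Indeed, the image of $x\in\Ch(X)$ in $A(X)$ is determined by the numbers $\deg(xz_T)$, which can be computed over an algebraic closure. Exchanging the two components when $m=0$ only replaces $z_0$ by $z_0+1$.

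\begin{proposition}\label{formula}
We have $\cdim_2(X)=\sum_{j\in J(\phi,d)}j$.
\end{proposition}

\begin{proof}
We may take $E=F(X)$. By Proposition \ref{ring}, the sum is the least dimension of a nonzero homogeneous element of $R(X)$. Some subvariety $Z$ occurring in a cycle representing such an element pairs nontrivially with a cycle on $X_E$. Then $Z_E$ has a closed point of odd degree, which gives one inequality.

Conversely, suppose that $Z_{F(X)}$ has a closed point of odd degree, and let $\xi$ be the class of its closure in $X\times Z\subset X\times X$. This correspondence has odd multiplicity, so $\xi\neq0$ in $A(X\times X)$. By \eqref{coef}, some $\pr_{2*}(\xi y_{T'})$ is nonzero. This class is rational and is supported on $Z$, so it has dimension at most $\dim Z$.
\end{proof}

\begin{lemma}\label{XQ}
Every element of $A(X\times Q)$ has a unique expression
$$\xi=\sum_{p<d}r_p\,\gamma h^p+\sum_{q<d}s_q\otimes h^q,\qquad r_p,s_q\in A(X).$$
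It is rational if and only if all the $r_p$ and $s_q$ are rational.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{gamma}. For the second, note that $r_p=\pr_{X*}(\xi h^{d-1-p})$. After subtracting the first sum, we have $s_q=\pr_{X*}(\xi\gamma h^{d-1-q})$.
\end{proof}

\begin{lemma}\label{step}
\begin{enumerate}
\item If $\phi=\Hy\perp\phi'$ over $F$ and $d\geq2$, then $J(\phi,d)=J(\phi',d-1)$.
\item If $\phi$ is anisotropic and $N\geq3$, then $J(\phi_{F(Q)},d)=J(\phi,d)\setminus\{n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The embedding $\iota$ is now defined over $F$, so $z_n$ is rational. Let $j<n$. If $z_j$ is rational, so is $z'_j=\iota^*z_j$. If $z'_j$ is rational, so is $z_jz_n=\iota_*z'_j$, and then so is $z_j$, by Proposition \ref{ring}(3).

(2) Choose $E$ in the generic splitting tower, so that $F(Q)\subset E$. The map $\Ch(X\times Q)\to\Ch(X_{F(Q)})$ is surjective. Its composite with the map to $A(X)$ is the pull-back along an $E$-point of $Q$, that is, $\xi\mapsto\pr_{X*}(\xi l_0)$. By Lemma \ref{XQ}, the rational classes over $F(Q)$ therefore form the ring $R(X)+R(X)z_n$. This ring agrees with $R(X)$ in codimensions below $n$.
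\end{proof}

\section{Higher Witt indices}

From now on $\phi$ is anisotropic. For $1\leq k\leq\kh$ we put $J_k:=J(\phi,\kj_k)$. In this section we relate these sets to the dimensions $D_i$.

\begin{proposition}\label{tower}
Every element of $J_k$ has the form $\frac12(D_i+D_k)-1$ with $0\leq i<k$. The least element of $J_k$ is $a_k-1$.
\end{proposition}

\begin{proof}
Put $J^{(i)}:=J(\phi_i,\kj_k-\kj_i)$ for $i<k$. The interval attached to this set is $[D_k,n_i]$, where $n_i:=\frac12(D_i+D_k)-1$. Lemma \ref{step} gives
$$J^{(i+1)}=J^{(i)}\setminus\{n_i\}\qquad\text{for }i<k-1.$$

Next, $J^{(k-1)}\subset\{n_{k-1}\}$. This is trivial if $D_{k-1}=2$. Otherwise it follows from Lemma \ref{step}(2), because all classes are rational over $F_k$. Finally, $J^{(k-1)}$ is not empty. If it were, the class of a point would be rational on a Grassmannian of the anisotropic form $\phi_{k-1}$, contrary to Springer's theorem. Since $n_{k-1}=a_k-1$, the proposition follows.
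\end{proof}

\begin{proposition}\label{steen}
Let $e:=\frac12(D_0+D_k)$, and suppose that $e-1\in J_k$. If $0<\delta<e-D_k$ and $\binom{e-1-\delta}{\delta}$ is odd, then $D_0-2\delta$ is one of the $D_i$. The binomial coefficient is odd in particular when $\delta=2^{v_2(e)}$.
\end{proposition}

\begin{proof}
Put $j:=e-1-\delta\geq D_k$. Then $S^\delta(z_j)=z_{e-1}$ is not rational, so $j\in J_k$. By Proposition \ref{tower}, the number $2j+2-D_k=D_0-2\delta$ is one of the $D_i$. If $\delta=2^{v_2(e)}$, then $j\equiv-1\pmod{2\delta}$, and Lucas's theorem applies.
\end{proof}

Take $k=1$, and apply the result to each $\phi_i$. Since no $D_i$ lies strictly between $D_1$ and $D_0$, we recover Karpenko's theorem on the first Witt index \cite{K03} in the form
\begin{equation}\label{first}
\ki_k\leq2^{v_2(a_k)}\qquad(1\leq k\leq\kh).
\end{equation}

\section{Shells and correspondences}

In this section we prove Theorem \ref{motive} and Proposition \ref{window}. Over an algebraic closure, a correspondence $\pi\in\Ch_{N-2}(Q\times Q)$ acts by
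$$\pi_*(l_p)=\lambda_p\,l_p,\qquad\pi_*(h^q)=\mu_q\,h^q\qquad(0\leq p,q<[N/2]).$$
When $2p=N-2$, the first equation is to be read modulo $h^p$. The second holds even in the middle dimension, because the cycles coming from $F$ are spanned by the powers of $h$.

Let $\cV$ be the $\F_2$-space of all vectors $(\lambda,\mu)$ obtained in this way. By Rost nilpotence, some power of $\pi$ is a projector, and it has the same vector. So $\cV$ consists of the indicator functions of the sets of Tate motives that occur in direct summands of the motive of $Q$. Theorem \ref{motive} is therefore equivalent to the following statement.

\begin{theorem}\label{conn}
A vector $(\lambda,\mu)$ lies in $\cV$ if and only if, for every $k$,
\begin{equation}\label{edge}
\lambda_p=\mu_q\quad\text{whenever }p,q<\kj_k\text{ and }N-2-p-q\in J_k.
\end{equation}
\end{theorem}

Put $\sigma_k:=\kj_{k-1}+\kj_k-1=N-1-a_k$. Then $p\mapsto\sigma_k-p$ is the reflection of the $k$-th shell. The following lemma produces the correspondences that we need.

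\begin{lemma}\label{start}
Suppose that $J_k=\{a_k-1\}$, and let $p$ lie in the $k$-th shell. Then $\cV$ contains a vector whose nonzero coordinates of index less than $\kj_k$ are exactly $\lambda_p$ and $\mu_{\sigma_k-p}$.
\end{lemma}

\begin{proof}
Use Section \ref{num} with $d=\kj_k$. The product $\rho$ of all the $z_j$ with $j\neq a_k-1$ is rational. It satisfies $\deg\rho=0$, and $\deg(\rho z_j)=1$ only for $j=a_k-1$. Note that $n-(a_k-1)=\kj_{k-1}$.

On $X\times Q\times Q$, multiply $\rho$ by the two pull-backs of $\gamma$, and push forward to $Q\times Q$. By \eqref{gamma}, we obtain the rational class
$$h^{\kj_{k-1}}\otimes l_{\kj_k-1}+l_{\kj_k-1}\otimes h^{\kj_{k-1}}+(\text{terms }h^q\otimes h^{q'}).$$
Multiplying by $h^{p-\kj_{k-1}}\otimes h^{\kj_k-1-p}$ gives the rational class
$$h^p\otimes l_p+l_{\sigma_k-p}\otimes h^{\sigma_k-p}+(\text{terms }h^q\otimes h^{q'})$$
of dimension $N-2$. Lift it to $\pi\in\Ch_{N-2}(Q\times Q)$. The coordinates of $\pi$ of index less than $d$ can be read off from its action on $A(Q)$, and they are as stated.
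\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Let $(\lambda,\mu)$ come from $\pi$. Fix $k$, put $d=\kj_k$, and let $p<d$. The class
$$\xi:=\gamma h^{d-1-p}=1\otimes l_p+\sum_jz_j\otimes h^{N-2-p-j}$$
is rational. Hence so is
$$(\mathrm{id}\otimes\pi_*)\xi+\lambda_p\xi=\sum_{j+q=N-2-p,\ q<d}(\lambda_p+\mu_q)\,z_j\otimes h^q,$$
where a term $1\otimes h^p$ may have to be added when $2p=N-2$. By Lemma \ref{XQ}, each $(\lambda_p+\mu_q)z_j$ is rational. This proves \eqref{edge}.

Conversely, let $(\lambda,\mu)\neq0$ satisfy \eqref{edge}. Let the $k$-th shell be the first one containing the index of a nonzero coordinate. Since $a_k-1\in J_k$, we have $\lambda_p=\mu_{\sigma_k-p}$ throughout this shell. So there is a largest $q$ in the shell with $\mu_q=1$.

We claim that $J_k=\{a_k-1\}$. Otherwise $J_k$ contains some $j=a_k-1+\varepsilon$ with $\varepsilon>0$. Put
$$p:=N-2-j-q=\sigma_k-q-\varepsilon.$$
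Then $p<\kj_k$, and $p\geq0$ because $j\leq N-\kj_k-1$. By \eqref{edge} we have $\lambda_p=1$. So $p$ lies in the $k$-th shell, by the choice of $k$. Then $\sigma_k-p=q+\varepsilon$ also lies in the shell, and $\mu_{q+\varepsilon}=1$. This contradicts the choice of $q$.

By Lemma \ref{start}, we can now subtract an element of $\cV$ from $(\lambda,\mu)$ so that the difference vanishes on the first $k$ shells. The difference still satisfies \eqref{edge}, by the first part of the proof. Descending induction on $k$ finishes the argument.
\end{proof}

We will use two known theorems on anisotropic quadrics, which in our notation read as follows.

\begin{theorem}[Binary motives; {\cite{IV}, \cite[\S80]{EKM}}]\label{binary}
If $\cV$ contains a vector whose only nonzero coordinates are $\lambda_0$ and $\mu_q$, then $N-1-q$ is a power of $2$.
\end{theorem}

\begin{theorem}[Excellent connections; Vishik \cite{V11}]\label{exc}
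Let $(\lambda,\mu)\in\cV$. If
$$\tfrac12(N-N_{t-1})\leq p<\tfrac12(N-N_t)\quad\text{and}\quad q=N-1-c_t-p,$$
then $\lambda_p=\mu_q$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{window}]
We first show that $\frac12(D_0+D_k)-1\in J_k$ for some $k\geq2$. Suppose not. By Proposition \ref{tower}, every $j\in J_k$ with $k\geq2$ then satisfies $j\leq N-\ki_1-\kj_k-1$. So the conditions \eqref{edge} for $k\geq2$ involve only indices $p,q\geq\ki_1$. The vector supported on $\lambda_0$ and $\mu_{\ki_1-1}$ therefore satisfies \eqref{edge} for all $k$, and lies in $\cV$. By Theorem \ref{binary}, the number $N-\ki_1=D_1+2^v$ is a power of $2$. This is false under our hypotheses.

Fix such a $k$, and put $e:=\frac12(D_0+D_k)$. Then $e-D_k>2^v$. If $v_2(e)<v$, then Proposition \ref{steen} with $\delta=2^{v_2(e)}$ produces a $D_i$ strictly between $D_1$ and $D_0$, which is impossible. Hence $2^v$ divides $e$, and $2^{v+1}$ divides $D_k$.

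If $2^{v+3}$ does not divide $D_k$, we are done. Otherwise $e\equiv2^v\pmod{2^{v+2}}$ and $e-D_k>2^{v+2}$. Take $\delta:=2^{v+1}$. Then
$$e-1-\delta\equiv2^{v+1}+2^v-1\pmod{2^{v+2}},$$
so $\binom{e-1-\delta}{\delta}$ is odd. By Proposition \ref{steen}, the number $D_0-2\delta=D_1-2^{v+1}$ is one of the $D_i$. It is positive and has valuation $v+1$.
\end{proof}

\section{Proof of the main theorem}

Keep the notation of Theorem \ref{main}, and write $c=c_t$. Since $c$ is a power of $2$, the condition $c\leq2M+2$ is equivalent to $c\leq2^s$. The theorem therefore follows from the two propositions below.

\begin{proposition}
Every anisotropic form of dimension $N$ satisfies
$$\cdim_2(X_d)\geq\min(c,2^s)-1.$$
\end{proposition}

\begin{proof}
Choose $k$ with $\kj_{k-1}<d\leq\kj_k$. By Proposition \ref{formula}, $\cdim_2(X_d)$ is the sum of the elements of $J_k$.

Suppose that $J_k$ has at least two elements. By Proposition \ref{tower}, the sum is at least $2a_k-1$. We claim that $a_k\geq2^{s-1}$. If $a_k<2^{s-1}$, then \eqref{first} gives
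$$M+2\leq D_{k-1}=a_k+\ki_k\leq a_k+2^{v_2(a_k)}\leq2^{s-1},$$
contrary to the choice of $s$. So the sum is at least $2^s-1$.

Now suppose that $J_k=\{a_k-1\}$. Take the vector given by Lemma \ref{start} for $p=d-1$. By Theorem \ref{exc}, it has $\mu_q=1$ for $q=N-1-c-p$. So either $q=\sigma_k-p$ or $q\geq\kj_k$. In both cases $q\geq\sigma_k-p$, which says that $a_k\geq c$. So the sum is at least $c-1$.
\end{proof}

\begin{proposition}
Suppose that $c\geq2^{s+1}$. Then every field $F$ has an extension carrying an anisotropic form of dimension $N$ with $\cdim(X_d)\leq M+2^s-1$.
\end{proposition}

Note that $M+2^s-1\leq2^{s+1}-3<c-1$.

\begin{proof}
We have $N\equiv\pm N_t\pmod{2c}$, with $N_t\leq M$ and $N\geq2c-N_t$. So we can write
$$N=2^{s+2}\kappa+\varepsilon,\qquad\kappa\geq1,\quad|\varepsilon|\leq M,\quad\varepsilon\equiv M\pmod2.$$

Work over $F(\sqrt{-1})(t_1,\dots,t_r)$, with $r$ large. To a subset $C\subset\F_2^r$ attach the diagonal form $\langle C\rangle$ whose entries are the monomials $t^u$, for $u\in C$. This form is anisotropic, by Springer's theorem on complete discretely valued fields. Symmetric difference of sets corresponds to addition in the Witt ring. A subspace gives a Pfister form, and its cosets give scalar multiples of that form.

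Choose subspaces $U$ and $U'$ of dimensions $s+1$ and $s+2$ with $\dim(U\cap U')=s$. Their symmetric difference has $2^{s+2}$ elements. Choose a subset $C\subset U'$ with $M+2$ elements, exactly $\frac12(M+2+\varepsilon)$ of which lie in $U$. This is possible because $M+2\leq2^s$. The symmetric difference of $U$, $U'$ and $C$ then has $2^{s+2}+\varepsilon$ elements. Adjoin to it $\kappa-1$ further cosets of $U'$, lying outside $U+U'$, and let $\phi$ be the corresponding form.

The form $\phi$ is anisotropic of dimension $N$. In the Witt ring,
$$\phi=\psi+\Pi+\Pi'\otimes\theta,$$
where $\psi=\langle C\rangle$, $\Pi=\langle U\rangle$, $\Pi'=\langle U'\rangle$ and $\dim\theta=\kappa$. We claim that $X_d$ has a point over an extension $K$ if and only if both $\psi_K$ and $\Pi_K$ are isotropic.

Suppose that both are isotropic. Since $\psi$ is a subform of $\Pi'$, both Pfister forms are hyperbolic over $K$. Then $\phi_K$ is Witt equivalent to $\psi_K$, whose anisotropic part has dimension at most $M$. So $X_d(K)\neq\emptyset$.

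Conversely, suppose that the anisotropic part of $\phi_K$ has dimension at most $M$. The class $(\Pi+\Pi'\otimes\theta)_K=(\phi-\psi)_K$ lies in $I^{s+1}(K)$. It is represented by a form of dimension at most $2M+2<2^{s+1}$, so it vanishes by the Arason--Pfister Hauptsatz. Hence $\Pi_K\in I^{s+2}(K)$, and $\Pi_K$ is hyperbolic by the Hauptsatz again. Also $\psi_K$ is Witt equivalent to $\phi_K$, so it is isotropic. This proves the claim.

Thus $X_d$ has points over the same fields as the product of the quadric of $\psi$ and the quadric of a $(2^s+1)$-dimensional subform of $\Pi$. This product has dimension $M+2^s-1$.
\end{proof}

\section{Proof that excellent forms split fastest}

It remains to prove Theorem \ref{fast}. From here on the argument is arithmetic, and uses only \eqref{first} and Proposition \ref{window}. The idea is to count the changes of digit in the binary expansion of $D_k$. A step of an excellent form removes exactly one of them. A step of a general form can remove two, but Proposition \ref{window} then forces a later step to make up for it.

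For $D>0$, with binary digits $\beta_u$ and $w:=v_2(D)$, put
$$B(D):=\{w-1\}\cup\{u>w:\beta_u\neq\beta_{u+1}\},$$
and put $B(0):=\emptyset$. The largest element $u$ of $B(D)$ satisfies $2^u<D\leq2^{u+1}$.

A \emph{step} is a pair $(D,D')=(a+i,a-i)$ with $1\leq i\leq2^v$, where $v:=v_2(a)$. By \eqref{first}, each $(D_{k-1},D_k)$ is a step. There are two kinds.

\begin{enumerate}
\item[(a)] $i<2^v$ or $D'=0$. Then $B(D')$ is the symmetric difference of $B(D)$ and $\{v\}$. Indeed, if $i<2^v$, the step complements the digits in positions $v_2(i)+1,\dots,v$ and changes no others. If $D'=0$, then $D=2^{v+1}$.
\item[(b)] $i=2^v$ and $D'>0$. Then one of $D,D'$, say $b$, has valuation $w\geq v+2$, and the other is $b\pm2^{v+1}$. We have $w-1\in B(b)$ and $w\notin B(b)$. Inspection of the digits shows that $B(b\pm2^{v+1})$ is obtained from $B(b)$ by adjoining $v$, possibly adjoining $w$, and deleting $v+1$ if $w=v+2$.
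\end{enumerate}

The step $(N_{k-1},N_k)$ is of kind (a) and deletes the largest element. Fix an integer $T\geq0$, and let $g(D)$ be the number of elements $u\geq T$ of $B(D)$. Then $g(N)$ is the least $k$ with $N_k\leq2^T$.

\begin{lemma}\label{count}
Let $k$ be the least index with $D_k\leq2^T$. Then $k\geq g(N)$. If $k=g(N)$, then either $2^T$ divides $D_k$, or $D_k\equiv\pm N\pmod{2^{T+1}}$.
\end{lemma}

\begin{proof}
Put
$$W(D):=\{x\geq T: x\in B(D)\text{ or }x+1\in B(D)\}.$$
This set is empty when $D\leq2^T$. For a step $(D,D')$, define
$$\nu:=|W(D')\setminus W(D)|,\qquad\omega:=1+g(D')-g(D)-\nu.$$
Write $[P]$ for $1$ if the statement $P$ is true, and for $0$ otherwise. For a step of kind (b), put $\epsilon:=[w\geq T\text{ and }w\in B(b\pm2^{v+1})]$.

Adjoining an element $u$ to $B$ can add only $u-1$ and $u$ to $W$. It does not add $u-1$ if $u-1$ was already in $B$, and it does not add $u$ if $u+1$ was already in $B$. This gives the following table.
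$$
\begin{array}{l|l|l|l}
\text{step}&g(D')-g(D)&\nu\leq&\omega\geq\\ \hline
\text{(a), adjoining }v&[v\geq T]&2[v\geq T]&1-[v\geq T]\\
\text{(a), deleting }v&-[v\geq T]&0&1-[v\geq T]\\
D=b,\ w\geq v+3&[v\geq T]+\epsilon&2[v\geq T]+\epsilon&1-[v\geq T]\\
D=b,\ w=v+2&\epsilon-[v+1=T]&[v\geq T]+\epsilon&1-[v+1\geq T]\\
D'=b,\ w\geq v+3&-[v\geq T]-\epsilon&0&1-[v\geq T]-\epsilon\\
D'=b,\ w=v+2&[v+1=T]-\epsilon&1-\epsilon&0
\end{array}
$$
Call a step \emph{critical} if it belongs to the fifth row and has $v\geq T$. Critical steps have $\omega\geq-1$, and all other steps have $\omega\geq0$. Moreover,
\begin{equation}\label{strict}
\omega\geq1\quad\text{if }v<T\text{ and }2^T\nmid D'.
\end{equation}
In the first three rows this is clear. In the fourth row $v_2(D')=v+1$, so $v+1<T$. In the last two rows $w<T$, so neither $g$ nor $W$ changes.

Consider a critical step $(D_i,D_{i+1})$ of the tower. Its parameter $v$ lies in $W(D_i)$ but not in $W(D_{i+1})$. Proposition \ref{window}, applied to $\phi_i$, gives a later nonzero $D_{i'}$ of valuation $v+1$ or $v+2$. Then $v\in W(D_{i'})$, and in particular $i'<k$.

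So each critical step removes an element from $W$ that re-enters $W$ at a later step before index $k$. Assign to the critical step the first such re-entry. Two critical steps with the same $v$ are separated by a re-entry of $v$, so this assignment is injective. Summing over the first $k$ steps, we see that $\sum\nu$ is at least the number of critical steps. Therefore
$$k-g(N)=\sum\omega+\sum\nu\geq\sum_{\text{noncritical}}\omega\geq0.$$

If $k=g(N)$, then by \eqref{strict} each of the first $k$ steps has $v\geq T$ or $2^T\mid D'$. A step with $v\geq T$ satisfies $D'\equiv-D\pmod{2^{T+1}}$. If all the steps are of this type, then $D_k\equiv\pm N\pmod{2^{T+1}}$. Otherwise, consider the last step with $v<T$. It ends at a multiple of $2^T$, and the subsequent steps preserve this divisibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Lemma \ref{count} with $T=0$ shows that $\kh\geq k$. If $N_k\leq1$, then $D_k\geq N_k$ by parity.

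Otherwise choose $T\geq1$ with $2^{T-1}<N_k\leq2^T$. Then $c_k\geq2^T$, because $c_k>N_k$. Hence $N_{k-1}>2^T$ and $N_k\equiv\pm N\pmod{2^{T+1}}$. Lemma \ref{count}, applied with $T-1$ in place of $T$, gives $D_k>2^{T-1}$.

Suppose that $D_k<N_k$. Then $D_k\leq2^T$ and $g(N)=k$, so we are in the case of equality in Lemma \ref{count}. Since $2^{T-1}<D_k<2^T$, the number $D_k$ is not divisible by $2^T$. Therefore $D_k\equiv\pm N_k\pmod{2^{T+1}}$. This is impossible for $0<D_k<N_k\leq2^T$. Hence $D_k\geq N_k$.

Finally, Propositions \ref{formula} and \ref{tower} give
$$\cdim_2(X_{\kj_k})\geq a_k-1=\tfrac12(D_{k-1}+D_k)-1\geq\tfrac12(N_{k-1}+N_k)-1=c_k-1.\qedhere$$
\end{proof}

\end{document}
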